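\documentclass{article}
\title{On nearly K\"ahler geometry in arbitrary signature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{rema}{Remark}[section]
\newtheorem{coro}{Corollary}[section]
\numberwithin{equation}{section}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1} : \\}{\ $\blacksquare$\par\medskip}
\newcommand{\nb}{\overline{\nabla}}
\newcommand{\Rb}{\overline{R}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{Tr}
\begin{document}
\maketitle

\begin{abstract}
We study nearly K\"ahler manifolds whose metric need be neither definite nor complete. Apart from a factor on which $Ric-Ric^{\star}$ is nilpotent, they are local products of semisimple $3$-symmetric spaces, $6$-manifolds, twistor spaces and the holomorphic analogues of these. For strict manifolds the nilpotent factor is absent up to index $4$, and this bound is optimal. We also obtain the sharp pinching of the Ricci tensor and characterize twistor spaces by holonomy in every signature.
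\end{abstract}

\section{Introduction}
An almost Hermitian manifold $(M^{2n},g,J)$ is nearly K\"ahler (NK) if $(\nabla_XJ)X=0$ for all $X$, and strict if moreover $\nabla_XJ\neq0$ for all $X\ne0$. In this paper $M$ is connected and $g$ has any signature $(2p,2q)$. We call $\min(2p,2q)$ the index. Since the work of Gray \cite{Gray1}, a central role has been played by the tensor $r=Ric-Ric^{\star}$, which is given by
$$g(rX,Y)=-\tr\,(\nabla_XJ)(\nabla_YJ).$$

For complete, strict, Riemannian NK-manifolds, Nagy \cite{N1} proved that the Ricci curvature is positive, that the scalar curvature is constant, and that holonomy $U(1)\times U(n-1)$ for the canonical Hermitian connection leads to twistor spaces (see \cite{BM} for $n=3$). Using \cite{CS}, he then showed in \cite{N2} that the universal cover is a product of homogeneous spaces, $6$-manifolds and twistor spaces. The homogeneous factors are $3$-symmetric \cite{Bu}, and local Riemannian results can be found in \cite{Al,N3,St}. By the recently announced proofs of the LeBrun--Salamon conjecture \cite{OAI,HLW}, which we do not use, the complete twistor factors are homogeneous too.

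Much less is known for indefinite metrics. Here holonomy need not be completely reducible, $r$ need not be diagonalizable, and there are flat non-K\"ahler examples \cite{CoS}. The closest work is that of Sch\"afer \cite{Sch}. He constructed and characterized NK-structures on indefinite twistor spaces. He also obtained a classification in dimensions $8$ and $10$, assuming that $\nabla J$ has non-zero length and, in dimension $10$, that $TM$ is the orthogonal sum of the eigenbundles of $r$.

Our purpose is to treat all dimensions and all signatures. One new source of examples must be allowed for. The NK condition makes sense for a holomorphic metric $g$ and a holomorphic tensor $J$ on a complex manifold, and the real part $(\mathrm{Re}\,g,J)$ is then an NK-structure of neutral signature. The main result is the following.

\begin{teo}\label{A}
Near each point, an NK-manifold $M$ of arbitrary signature is a product of NK-manifolds $M_0\times M_1\times\dots\times M_k$, with $r$ nilpotent on $M_0$ and invertible on the other factors. Each $M_i$, $i\geq1$, is of one of the following kinds, or is the real part of a holomorphic NK-manifold of one of these kinds : \\
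(a) an open set in a $3$-symmetric space of a semisimple Lie group, with metric given by a multiple of the Killing form; \\
(b) a strict NK-manifold of dimension $6$; \\
(c) an open set in the twistor space of a quaternionic or para-quaternionic K\"ahler manifold of non-zero scalar curvature, with its canonical NK-structure. \\
If $M$ is strict and has index at most $4$, then $M_0$ is a point and no holomorphic factor occurs.
\end{teo}

Thus the list of \cite{N2} remains valid for strict manifolds up to index $4$. It is not valid beyond: Proposition \ref{tangent} gives a counterexample of signature $(6,6)$. We do not classify the factor $M_0$. It can be any K\"ahler manifold, or the tangent bundle of any NK-manifold.

The next two results extend Theorems 1.1 and 1.2 of \cite{N1}. We call $M$ indecomposable if no open subset of it is a non-trivial product of NK-manifolds.

\begin{teo}\label{B}
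Let $(M^{2n},g,J)$ be a strict NK-manifold of arbitrary signature. \\
(i) The tensor $4Ric+r$ is parallel for the Levi-Civita connection, and the scalar curvature is constant. \\
(ii) If $M$ is indecomposable, then either $Ric$ is nilpotent and the index is at least $6$, or $Ric$ is invertible, diagonalizable over $\C$, and its eigenvalues $\mu$ satisfy
$$\frac{\min|\mu|}{\max|\mu|}\ \geq\ \frac{n+7}{2n+4}.$$
Equality holds if and only if $n=3$ or $M$ is locally a twistor space as in (c).
\end{teo}

In the Riemannian case the eigenvalues are positive, so this is a sharp form of the positivity proved in \cite{N1}.

\begin{teo}\label{C}
Let $M$ be a strict NK-manifold of arbitrary signature. Suppose that the holonomy of the canonical Hermitian connection preserves a non-degenerate $J$-invariant plane $L$. Then $M$ is locally the product of a twistor space as in (c), with vertical distribution $L$, and of a strict NK-manifold, possibly a point.
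\end{teo}

The second factor cannot be omitted, as $\C P^3\times S^6$ shows, so the statement in \cite{N1} should be read for indecomposable manifolds. In dimension $10$ we can remove the decomposability assumption of \cite{Sch}, and for strict manifolds also the assumption on the length.

\begin{coro}\label{D}
Let $M^{10}$ be an NK-manifold of arbitrary signature. If $M$ is strict, it is locally a twistor space as in (c). If $M$ is not strict and $\nabla J$ has non-zero length, it is locally the product of a K\"ahler surface and a strict NK $6$-manifold.
\end{coro}

Our method replaces the compactness of the holonomy group by invariant theory. We degenerate the complexified torsion to a closed orbit, recognize the limit as the torsion of a semisimple $3$-symmetric space, and show that the degeneration is trivial when $r$ is invertible. This is done in section 4. Closed orbits were used to compare signatures, in another setting, in \cite{HH}. In section 5 we follow the idea of Cleyton and Swann \cite{CS} of determining when the torsion fixes the curvature. The proofs are completed in section 6.

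\section{The torsion of an NK-manifold}
The canonical Hermitian connection $\nb=\nabla+\frac12T$ has totally skew torsion $T(X,Y)=(\nabla_XJ)JY$, of type $(3,0)+(0,3)$. In every signature $\nb T=0$, the curvature $\Rb$ is symmetric in pairs, and its Ricci tensor is $Ric-\frac14r$ (see \cite{Gray1} and \cite[section 1]{Sch}). With $\Rb(X,Y)=[\nb_X,\nb_Y]-\nb_{[X,Y]}$, the first Bianchi identity says that $\Rb(X,Y)Z$ and $T(T(X,Y),Z)$ have the same cyclic sum. We first turn these facts into linear algebra.

Let $V$ be a complex vector space with basis $e_k$ and dual basis $e^k$. We use $x,y,z$ for vectors and $\xi,\eta$ for covectors. An endomorphism and its transpose are denoted by the same letter. A \emph{pair} is an element $\tau=(\alpha,\beta)$ of $\Lambda^3V^*\oplus\Lambda^3V$. We put
$$[x,y]=\alpha(x,y,\cdot),\qquad[\xi,\eta]=\beta(\xi,\eta,\cdot),\qquad rx=\sum_{k,l}\alpha(x,e_k,e_l)[e^k,e^l].$$
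The pair is \emph{strict} if neither $\alpha$ nor $\beta$ has a kernel, that is, if $[V,V]=V^*$ and $[V^*,V^*]=V$. This holds when $r$ is invertible. For $P\in\mathrm{End}\,V$ write
$$P\alpha=\alpha(P\cdot,\cdot,\cdot)+\alpha(\cdot,P\cdot,\cdot)+\alpha(\cdot,\cdot,P\cdot),$$
and define $P\beta$ likewise. The stabilizer of $\tau$ in $GL(V)$ has Lie algebra $\h=\{a:a\alpha=0,\ a\beta=0\}$.

An element $R=\sum a_i\otimes a_i$ of $S^2\h$ defines operators $R(x,\xi)=\sum\la a_ix,\xi\ra a_i$. We call $R$ a \emph{curvature} of $\tau$ if
\begin{equation}\label{b1}
R(x,\xi)y-R(y,\xi)x=[[x,y],\xi],
\end{equation}
or equivalently
\begin{equation}\label{b2}
\sum_i\bigl(\la a_ix,\xi\ra\la a_iy,\eta\ra-\la a_iy,\xi\ra\la a_ix,\eta\ra\bigr)=\la[\xi,\eta],[x,y]\ra.
\end{equation}
A pair is \emph{admissible} if it has a curvature. This notion is symmetric in $(V,\alpha)$ and $(V^*,\beta)$. A direct summand of an admissible pair is admissible, as one sees by taking diagonal blocks of the $a_i$.

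At a point of an NK-manifold let $V=T^{1,0}$, and identify $V^*$ with $T^{0,1}$ by $g$. The bracket $-T$ defines a pair, which is strict exactly when $M$ is, and the two definitions of $r$ agree. By the facts recalled above, $R=-\Rb$ is a curvature of this pair, and $-\sum a_i^2=Ric-\frac14r$.

The \emph{centroid} of a pair is the set of $P$ for which $\alpha(P\cdot,\cdot,\cdot)$ and $\beta(P\cdot,\cdot,\cdot)$ are totally skew. Such a $P$ can be moved from one argument to another. Hence it commutes with $r$, and its generalized eigenspaces split $\tau$ as a direct sum. The centroid of a strict pair is a commutative algebra, since
$$\alpha(PP'x,y,z)=\alpha(x,Py,P'z)=\alpha(P'Px,y,z).$$
Therefore a strict pair has a unique decomposition into indecomposable summands. These are $\h$-invariant, because the stabilizer permutes them.

\begin{lema}\label{cent}
Let $R=\sum a_i\otimes a_i$ be a curvature of $\tau$, and set $B=r-2\sum a_i^2$. Then $B$ lies in the centroid, $3r-B$ lies in $\h$, and
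\begin{equation}\label{E}
r\alpha=\alpha(B\cdot,\cdot,\cdot),\qquad r\beta=\beta(B\cdot,\cdot,\cdot),\qquad 2\tr R(x,\xi)=\la(3r-B)x,\xi\ra.
\end{equation}
In particular, for strict admissible pairs $B$ depends only on $\tau$, and does so continuously.
\end{lema}
\begin{pf}
Put $q=-\sum a_i^2$. The trace of (\ref{b1}) in $y$ gives $\sum(\tr a_i)a_i=r-q$. As $r-q=\frac12(3r-B)$, this element lies in $\h$ and the last formula holds. For $a\in\h$, using $a\alpha=0$ twice, we find
\begin{equation}\label{sq}
2\alpha(ax,ay,z)=\alpha(x,y,a^2z)-\alpha(a^2x,y,z)-\alpha(x,a^2y,z).
\end{equation}
Take $\xi=e^k$, $\eta=e^l$ in (\ref{b2}), multiply by $\alpha(e_k,e_l,z)$ and sum. The result is $2\sum\alpha(a_ix,a_iy,z)=\alpha(x,y,rz)$. By (\ref{sq}) this reads $\alpha(\cdot,\cdot,B\cdot)=q\alpha$. Finally $q\alpha=r\alpha$, since $r-q\in\h$. The same argument applies to $\beta$.
\end{pf}

On a manifold $B=2Ric+\frac12r$. If $M$ is strict, $B$ is determined by the torsion and is therefore $\nb$-parallel, as are $r$ and $Ric$. Being in the centroid, $B$ commutes with every $T(X,\cdot)$, so $\nabla B=0$. This proves Theorem \ref{B}, (i).

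Let $V_\lambda$ be the generalized eigenspaces of $r$. They are $\h$-invariant. For an unordered triple $t$ of eigenvalues, let $\tau_t=(\alpha_t,\beta_t)$ be the corresponding component of $\tau$, and let $m_\lambda(t)$ be the number of times $\lambda$ occurs in $t$.

\begin{lema}\label{spec}
(i) An admissible pair is the direct sum of a pair with $r$ nilpotent and a pair with $r$ invertible. \\
(ii) If it is indecomposable and $r$ is invertible, then $\tau=\tau_t$ for a single triple $t$. The sum of $t$ is the only eigenvalue of $B$, and $3\lambda\dim V_\lambda=m_\lambda(t)\tr r$.
\end{lema}
\begin{pf}
After splitting by $B$, we may assume that (\ref{E}) holds with $B$ having one eigenvalue $b$. Then $\alpha$ is a generalized eigenvector, with eigenvalue $b$, for the action of $r$ on $3$-forms, and likewise for $\beta$. So only triples of sum $b$ occur, and two entries of a triple determine the third.

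The left side of (\ref{b2}) vanishes on $V_\lambda\times V_\mu\times V^*_{\lambda'}\times V^*_{\mu'}$ unless $\{\lambda,\mu\}=\{\lambda',\mu'\}$. Hence, denoting the brackets of $\tau_t$ by a subscript,
$$\la[\xi,\eta]_{t'},[x,y]_t\ra=0\qquad(t\neq t').$$
Let $r_t$ be the tensor $r$ of $\tau_t$, which preserves each $V_\lambda$. It follows that $r=\sum r_t$ and that, for $t\ne t'$,
\begin{equation}\label{orth}
\alpha_t(r_{t'}\cdot,\cdot,\cdot)=0,\qquad\beta_t(r_{t'}\cdot,\cdot,\cdot)=0,\qquad r_tr_{t'}=0.
\end{equation}
Thus the eigenvalues of $r_t$ on $V_\lambda$ belong to $\{0,\lambda\}$. Moreover $3\tr(r_t|V_\lambda)=m_\lambda(t)\tr r_t$, by the definition of $r_t$.

If $0$ occurs in $t$, these two facts show first that $\tr r_t=0$ and then that $r_t$ is nilpotent. Since $\alpha_t(r^N\cdot,\cdot,\cdot)=\alpha_t(r_t^N\cdot,\cdot,\cdot)$, the form $\alpha_t$ then vanishes on every $V_\lambda$ with $\lambda\neq0$. The same holds for $\beta_t$, and (i) follows. If $r$ is invertible, the $r_tr^{-1}$ are complementary projections, and they split $\tau$ by (\ref{orth}). This gives (ii).
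\end{pf}

For a holomorphic NK-manifold the tangent space itself is $V\oplus V^*$, and the associated pair is defined in the same way.

\begin{pro}\label{split}
An NK-manifold is locally a product $M_0\times\dots\times M_k$ with $r$ nilpotent on $M_0$. Each other factor is an NK-manifold, or the real part of a holomorphic one, whose pair is admissible, indecomposable and has $r$ invertible.
\end{pro}
\begin{pf}
Decompose the pair at a point into its nilpotent part and indecomposable strict summands, defined on subspaces $V^j$. The spaces $\mathfrak m_j=V^j\oplus V^{j*}$ are orthogonal, $\h$-invariant and permuted by complex conjugation. Each $\mathfrak m_j+\overline{\mathfrak m}_j$ therefore defines locally a real, non-degenerate, $J$-invariant, $\nb$-parallel distribution. It is preserved by all $T(X,\cdot)$, hence is $\nabla$-parallel, and the local de Rham--Wu theorem applies.

On a factor with $\overline{\mathfrak m}_j\neq\mathfrak m_j$, let $I$ be $i$ on $\mathfrak m_j$ and $-i$ on $\overline{\mathfrak m}_j$. This real tensor is $g$-symmetric and $\nb$-parallel, and it commutes with $J$ and with all $T(X,\cdot)$. So it is a $\nabla$-parallel complex structure, and $g-ig(I\cdot,\cdot)$ is a holomorphic metric with Levi-Civita connection $\nabla$. As $\nabla_{IX}J=I\nabla_XJ$, the tensor $J$ is holomorphic. Up to scale, the pair of this holomorphic NK-manifold is the summand on $V^j$.
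\end{pf}

\section{Three families of examples}
\subsection*{$3$-symmetric spaces}
Suppose that a pair has an $\h$-invariant curvature $R=\sum a_i\otimes a_i$, with the $a_i$ linearly independent. Their span $\mathfrak k$ is an ideal of $\h$. Following Nomizu \cite{No}, put
$$\g=\mathfrak k\oplus V\oplus V^*.$$
The bracket is given by those already defined, by the natural action of $\mathfrak k$, and by $[x,\xi]=R(x,\xi)$. The Jacobi identity holds on $\Lambda^3V$ and $\Lambda^3V^*$ because $a_i\in\h$. On the other triples from $V\oplus V^*$ it is (\ref{b2}), and on triples meeting $\mathfrak k$ it follows from invariance. So $\g$ is a $\mathbb Z_3$-graded Lie algebra. The pairing of $V$ with $V^*$ extends to a non-degenerate invariant symmetric form on $\g$, for which the $a_i$ are orthonormal.

If an NK-manifold has $\nb\,\Rb=0$ and $\h$-invariant curvature, it is locally the homogeneous space defined by the corresponding real form of $\g$, or by $\g$ itself in the holomorphic case \cite{No}. The grading makes this space $3$-symmetric, with canonical almost complex structure $J$ \cite{Gray4}.

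\subsection*{Twistor spaces}
Let $(N^{4m},h)$ be a pseudo-Riemannian or holomorphic Riemannian manifold with a parallel rank three bundle $Q$ of skew endomorphisms. Suppose that over $\C$ the bundle $Q$ is locally spanned by $J_1,J_2,J_3$ obeying the quaternion relations, and that for a constant $\kappa\neq0$
\begin{equation}\label{qk}
[R^N(X,Y),A]=-\kappa\sum_{s=1}^3h(J_sX,Y)[J_s,A]\qquad(A\in Q).
\end{equation}
These are the quaternionic and para-quaternionic K\"ahler manifolds of scalar curvature $8m(m+2)\kappa$. For $m=1$ they are, as usual, the half conformally flat Einstein manifolds.

The twistor space is $Z=\{A\in Q:A^2=-1\}$. At a point $A$, its canonical structure is $(h,A)$ on the horizontal space. On vertical vectors $S$, the metric is the scalar $-S^2/4\kappa$ and the complex structure is $S\mapsto-AS$. This structure is NK, and the vertical distribution is $\nb$-parallel \cite{N1,Sch}.

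\subsection*{Tangent bundles}
\begin{pro}\label{tangent}
The tangent bundle of an NK-manifold $N$ carries an NK-structure of neutral signature with $r^2=0$, which is strict if $N$ is. There is a strict, indecomposable NK-manifold of signature $(6,6)$ which is locally neither $3$-symmetric nor a twistor space.
\end{pro}
\begin{pf}
We use the complete lifts $g^c,J^c$ of \cite{YK}. Complete lifting commutes with covariant differentiation and with forming the Levi-Civita connection and the curvature. So $(g^c,J^c)$ is NK, with canonical connection $\nb^c$.

At a point of the zero section the tangent space is $T_pN\otimes\mathbb R[\varepsilon]$, where $\varepsilon^2=0$. The torsion is the $\varepsilon$-bilinear extension of $T$, and the metric is the coefficient of $\varepsilon$ in the extension of $g$. Strictness is thus inherited, and $r=2\varepsilon\,r_N$.

Now let $N$ be one of the simply connected inhomogeneous NK $6$-manifolds of \cite{FH}. Then $\nb\,\Rb\ne0$ on $N$, hence on its tangent bundle, which is therefore not locally $3$-symmetric. A local splitting would have two strict $6$-dimensional factors. But $r$ is invertible on such factors, and also on twistor spaces (see (\ref{rtw}) below).
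\end{pf}

\section{Rigidity of the torsion}
We use the following results on a linear representation $W$ of a complex reductive group $G$. The closure of any orbit $G\tau$ contains a unique closed orbit $G\tau_0$, and the stabilizer $H_0$ of $\tau_0$ is reductive.
\begin{itemize}
\item[(L)] Let $\mathcal N$ be an $H_0$-invariant complement in $W$ of the tangent space to $G\tau_0$. Then $\tau$ is conjugate to a point $\tau_0+\sigma$ with $\sigma\in\mathcal N$ and $0\in\overline{H_0\sigma}$, whose stabilizer is contained in $H_0$ (Luna \cite{Lu}).
\item[(K)] If $0\in\overline{G\tau}$, there is a one-parameter subgroup $\gamma$ with $\gamma(s)\tau\to0$ as $s\to0$, whose parabolic subgroup contains the stabilizer of $\tau$. If $G$ is connected and $G,W,\tau$ are defined over $\mathbb R$, then $\gamma$ can be chosen over $\mathbb R$ (Hilbert--Mumford, Kempf \cite{Ke}).
\end{itemize}
Take $G=GL(V)$ and $W=\Lambda^3V^*\oplus\Lambda^3V$. A positive definite Hermitian form on $V$ identifies $\overline V$ with $V^*$. We call a pair \emph{compact} if it is a direct sum of strict pairs of the form $(\alpha,c\,\overline\alpha)$, with $c\in\C^*$, for such Hermitian forms. On each of these summands $r$ is $c$ times a positive definite operator.

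\begin{lema}\label{ss}
Let $\tau$ be a strict pair with an $\h$-invariant curvature. Suppose that every limit of $\tau$ under a one-parameter subgroup is strict. Then $\g$ is semisimple and $\tau$ is compact.
\end{lema}
\begin{pf}
By strictness $\g$ is perfect, so its centre $[\g,\g]^\perp$ is zero. If the radical is non-zero, let $\mathfrak i$ be the last non-zero term of its derived series, and put $\mathfrak j=[\g,\mathfrak i]$. This is a non-zero graded ideal. By invariance of the form it is isotropic, and $[\mathfrak j,\mathfrak j^\perp]=0$. It is not contained in $\mathfrak k$, since $\mathfrak k$ acts faithfully on $V$.

Split the flag $V\cap\mathfrak j\subset V\cap\mathfrak j^\perp\subset V$ and give the three pieces the weights $1,0,-1$. Not all of $V$ has weight $0$. As $[\mathfrak j,\mathfrak j^\perp]=0$, the only component of $\alpha$ with an argument of weight $1$ has weights $(1,-1,-1)$. So $\alpha$ tends to its component of weights $(0,0,0)$. The dual flag is $V^*\cap\mathfrak j\subset V^*\cap\mathfrak j^\perp\subset V^*$, so the same is true of $\beta$. The limit is not strict, a contradiction.

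Thus $\g$ is semisimple. Its minimal graded ideals are orthogonal and split $\tau$. On each of them the form is a multiple of the Killing form $\mathcal K$. The automorphism of order three defining the grading preserves a compact real form, whose conjugation $\vartheta$ exchanges $V$ and $V^*$. For the Hermitian form $-\mathcal K(x,\vartheta y)$, the form $\beta$ is proportional to $\overline\alpha$ on each summand.
\end{pf}

\begin{pro}\label{closed}
If $\tau$ is admissible, then $\tau_0$ is admissible and is the direct sum of a compact pair and a zero pair. Consequently $\tau_0=0$ if $r$ is nilpotent, and $\tau_0$ is compact if $r$ is invertible.
\end{pro}
\begin{pf}
By (L) we may take $\tau=\tau_0+\sigma$, and then a curvature $R$ of $\tau$ lies in $S^2\h_0$. Apply the projection $\Pi$ onto $H_0$-invariants to (\ref{b2}). The right side becomes an $H_0$-invariant polynomial in $\sigma$. Since $0\in\overline{H_0\sigma}$, it equals its value at $0$. Hence $\Pi R$ is an invariant curvature of $\tau_0$.

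Write $\tau_0=\tau'\oplus0$, with $\tau'=(\alpha',\beta')$ defined on a space $V'$ of minimal dimension. If $\alpha'$ had a kernel, we could give it weight $1$ and a complement weight $0$. The limit would be defined on a smaller space, and it would be conjugate to $\tau_0$ because the orbit is closed. This contradicts minimality. The same argument applies to $\beta'$, so $\tau'$ is strict.

For any limit $\tau''$ of $\tau'$, the pair $\tau''\oplus0$ is conjugate to $\tau_0$. Comparing kernels, we see that $\tau''$ is strict. Lemma \ref{ss} now applies to $\tau'$, with the diagonal block of $\Pi R$. The last assertion holds because the characteristic polynomial of $r$ is constant on orbit closures.
\end{pf}

The next result is the main step. For $\beta=\overline\alpha$ and $B$ scalar, (\ref{E}) is the equation for the critical points of the norm of the moment map, and the proof is inspired by their uniqueness theory \cite{Ne}.

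\begin{pro}\label{rigid}
Let $\tau$ be admissible and indecomposable, with $r$ invertible. Then its orbit is closed, $\tau$ is compact, and $B$ is a non-zero scalar.
\end{pro}
\begin{pf}
\emph{Normalization.} By Proposition \ref{closed}, $\tau_0=(\alpha_0,\beta_0)$ is compact. Let $r_0,B_0$ be its tensors. The operator $B$ has a single eigenvalue $b$, and by continuity so does $B_0$. On a summand of $\tau_0$ with constant $c$, equation (\ref{E}) shows that $b$ is a sum of three eigenvalues of $r_0$. Hence $b/c>0$. After dividing $\beta$ by $b$ and rescaling the Hermitian forms, we may assume
$$b=1,\qquad\beta_0=\overline{\alpha}_0.$$
Then $\h_0$ and the centroid of $\tau_0$ are closed under the Hermitian adjoint $\dagger$. So the trace form is non-degenerate on $\h_0$, and the centroid, being commutative, has no non-zero nilpotent element.

Let $\la\alpha,\beta\ra$ denote the full contraction. The tensor $r=r(\alpha,\beta)$ is bilinear, and
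\begin{equation}\label{trace}
3\tr(r(\alpha,\beta)P)=\la P\alpha,\beta\ra=\la\alpha,P\beta\ra.
\end{equation}
The tangent space to $G\tau_0$ consists of the pairs $(-P\alpha_0,P\beta_0)$. It is spanned by those with $P^\dagger=-P$, on which the quadratic form $\la\alpha,\beta\ra$ is positive definite. We may therefore use its orthogonal space in (L), namely
$$\mathcal N=\{(\alpha',\beta'):\ r(\alpha',\beta_0)=r(\alpha_0,\beta')\}.$$
Thus $\tau=\tau_0+\sigma$ and $\h\subset\h_0$. By (K) there is a one-parameter subgroup of $H_0$ for which $\sigma$ has only positive weights. We decompose all tensors by weight.

If $B\neq1$, the lowest component of $B-1$ is a non-zero nilpotent element of the centroid of $\tau_0$. Hence $B=1$, and $3r-1\in\h\subset\h_0$ by Lemma \ref{cent}.

\emph{The lowest term of $\sigma$.} Suppose that $\sigma\ne0$, and let $(\alpha',\beta')\in\mathcal N$ be its lowest component, of weight $k>0$. The component of weight $k$ of $r$ is $r(\alpha',\beta_0)+r(\alpha_0,\beta')$. It lies in $\h_0$, and by (\ref{trace}) it is orthogonal to $\h_0$. So it vanishes, and the definition of $\mathcal N$ gives
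\begin{equation}\label{zero}
r(\alpha',\beta_0)=r(\alpha_0,\beta')=0.
\end{equation}
Next, $3r-1$ annihilates both $\alpha$ and $\alpha_0$. The lowest component of $(3r-1)(\alpha-\alpha_0)=0$ is
\begin{equation}\label{eig}
r_0\alpha'=\alpha'.
\end{equation}
Let $\sum c_i\otimes c_i\in S^2\h_0$ be the component of weight $k$ of a curvature of $\tau$, and put $P=\sum c_i^2$. The component of weight $k$ of (\ref{b2}) is
$$\sum_i\bigl(\la c_ix,\xi\ra\la c_iy,\eta\ra-\la c_iy,\xi\ra\la c_ix,\eta\ra\bigr)=\la[\xi,\eta]_0,[x,y]'\ra+\la[\xi,\eta]',[x,y]_0\ra.$$
Contract it with $\alpha_0(\cdot,\cdot,z)$ as in Lemma \ref{cent}. The last term disappears by (\ref{zero}), and (\ref{sq}) gives
$$\alpha_0(x,y,Pz)-\alpha_0(Px,y,z)-\alpha_0(x,Py,z)=\alpha'(x,y,r_0z).$$
Taking the cyclic sum and using (\ref{eig}), we get $\alpha'=-P\alpha_0$. Hence
$$\la\alpha',\overline{\alpha'}\ra=-\la\alpha',P^\dagger\beta_0\ra=0$$
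by (\ref{trace}) and (\ref{zero}). Thus $\alpha'=0$, and by symmetry $\beta'=0$. This contradiction shows that $\tau=\tau_0$.
\end{pf}

We now turn to the nilpotent case.

\begin{pro}\label{index}
A strict NK-manifold of positive dimension with $r$ nilpotent has index at least $6$.
\end{pro}
\begin{pf}
In this proof a bar denotes the conjugation of the complexified tangent space. Thus $\beta=\overline\alpha$, and $(x|y)=\la x,\overline y\ra$ is an indefinite Hermitian form on $V$. Suppose that its isotropic subspaces have dimension at most $2$.

By Proposition \ref{closed} we can apply (K) to the unitary group of this form. We obtain a decomposition $V=V_+\oplus V^0\oplus V_-$ by the sign of the weight, with three properties. The Hermitian form pairs opposite weights only. The form $\alpha$ vanishes on weight vectors unless the sum of their weights is negative. The elements of $\h$ do not lower weights.

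Let $u_1$ have the largest weight $d>0$. If $\alpha(u_1,y,z)\neq0$ for weight vectors $y,z$, then both have negative weight. By strictness the isotropic space $V_-$ has dimension $2$, and so $V^0$ is definite. Complete $u_1$ to a basis of $V_+$ by a vector $u_2$ of weight $d'$. Let $y_1,y_2\in V_-$ be the dual basis, of weights $-d,-d'$. The condition on weights gives
$$u_1\lrcorner\,\alpha=c\,\overline u_1\wedge\overline u_2,\qquad u_2\lrcorner\,\alpha=\overline u_1\wedge(\overline e+s\overline u_2),$$
with $e\in V^0$ and $c,s\in\C$. Strictness forces $c\neq0$ and $e\neq0$. Hence $\alpha(u_2,y_1,e)=(e|e)\neq0$, and $d'<d$.

For $a\in\h$ put $\chi_i(a)=(ay_i|u_i)$. Let $a$ be skew-Hermitian. It acts on $y_i$ by $\chi_i$ and on $u_i$ by $-\overline\chi_i$, modulo higher weights. Evaluating $a\alpha=0$ on $(u_1,y_1,y_2)$ and on $(u_2,y_1,e)$, we find
$$-\overline\chi_1+\chi_1+\chi_2=0,\qquad-\overline\chi_2+\chi_1+\frac{(ae|e)}{(e|e)}=0.$$
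So $\chi_2$, and then $\chi_1$, are imaginary, and $\chi_2=-2\chi_1$. The skew-Hermitian elements span $\h$, so this last relation holds on all of $\h$.

Now take $a=R(e,\overline y_1)$. Since $(\h e|u_i)=0$, equation (\ref{b1}) gives $\chi_i(a)=\beta(\overline u_i,[e,y_i],\overline y_1)$. Therefore
$$\chi_1(a)=-\overline c\,\alpha(e,y_1,u_2)\neq0,\qquad\chi_2(a)=-\alpha(e,y_2,e+\overline su_2)=0,$$
which contradicts $\chi_2=-2\chi_1$.
\end{pf}

\section{Invariant lines and curvature}
Given a splitting $V=\C v\oplus E$, let $v^*$ be the covector which is $1$ on $v$ and $0$ on $E$. Put
$$\omega=[v,\cdot]:E\to E^*,\qquad\pi=[v^*,\cdot]:E^*\to E,\qquad F=-\pi\omega.$$
Up to a factor, $F$ is the operator used in \cite[section 4]{N1}. We say that $\tau$ has \emph{twistor type} if, for some such splitting, $\alpha$ vanishes on $\Lambda^3E$, $\beta$ vanishes on $\Lambda^3E^*$, and $F$ is a non-zero scalar $2\kappa$. In that case, with $n=\dim V$,
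\begin{equation}\label{rtw}
rv=2(n-1)\kappa\,v,\qquad r|_E=4\kappa.
\end{equation}

\begin{pro}\label{line}
Let $\tau$ be strict, with a curvature $\sum a_i\otimes a_i$ such that all the $a_i$ preserve $\C v$ and $E$. Then $E=\mathrm{Im}\,F\oplus\ker F$, and $\tau$ is the direct sum of a pair of twistor type on $\C v\oplus\mathrm{Im}\,F$ and a pair on $\ker F$.
\end{pro}
\begin{pf}
Equation (\ref{b1}) and its dual give
\begin{equation}\label{ee}
[[E,E],v^*]=0,\qquad[[E^*,E^*],v]=0.
\end{equation}
By strictness $V=[E^*,E^*]+\pi E^*$. Bracketing with $v$ yields $\omega E=\omega\pi E^*$, and dually $\pi E^*=\pi\omega E$. Hence $\omega,\pi,F$ and $F^2$ have the same rank, which is non-zero by strictness. So $E=E_1\oplus E_0$, where
$$E_1=\mathrm{Im}\,F=\mathrm{Im}\,\pi,\qquad E_0=\ker F=\ker\omega.$$
By (\ref{ee}) we have $\alpha(E,E,E_1)=0$, while $\alpha(v,E_0,\cdot)=0$. The dual statements hold for $\beta$, and so $\tau$ splits as claimed.

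It remains to see that $F$ is scalar on $E_1$. The element $a=R(v,v^*)$ of $\h$ acts on $v$ by a scalar $f$, and on $E$ by $F$, according to (\ref{b1}). The expression $\alpha(v,Fx,y)=\beta(v^*,\omega x,\omega y)$ is skew in $x,y\in E$. Thus $(a\alpha)(v,x,y)=0$ reads $\omega(f+2F)=0$. Since $\omega$ is injective on $E_1$, we have $F=-f/2$ there.
\end{pf}

The first prolongation $\mathfrak l^{(1)}$ of a linear Lie algebra $\mathfrak l\subset\mathfrak{gl}(U)$ is the space of maps $S:U\to\mathfrak l$ with $S(x)y=S(y)x$. We need the following theorem of Cartan and Kobayashi--Nagano \cite{KN}. If $\mathfrak l$ is complex and irreducible and $\mathfrak l^{(1)}\neq0$, then either $\mathfrak l$ is one of $\mathfrak{gl}(U)$, $\mathfrak{sl}(U)$, $\mathfrak{csp}(U)$, $\mathfrak{sp}(U)$, or $U\oplus\mathfrak l\oplus\mathfrak l^{(1)}$ is a simple graded Lie algebra. In the latter case $\tr S(x)$ is a non-zero multiple of the Killing pairing of $S$ and $x$, so no non-zero $S$ has trace-free values.

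\begin{pro}\label{unique}
Let $\tau$ be admissible and indecomposable, with $r$ invertible. Then its curvature is unique, unless $n=3$ or $\tau$ has twistor type.
\end{pro}
\begin{pf}
Let $S\neq0$ be the difference of two curvatures. Then $S(x,\xi)y$ is symmetric in $x,y$, and $\tr S(x,\xi)=0$ by Lemma \ref{cent}. By Proposition \ref{rigid}, $\h$ is closed under the adjoint for a definite Hermitian form. So $V$ is a direct sum of irreducible submodules $U_j$. For $i\neq j$ we have $S(U_i,\xi)U_j\subset U_i\cap U_j=0$.

Choose a summand $U$ and a covector $\xi$ with $S(U,\xi)\neq0$, and let $U'$ be the sum of the other summands. Then $S(\cdot,\xi)$ is a non-zero element of $(\h|_U)^{(1)}$ with trace-free values. Hence $\dim U\geq2$, and $\h|_U$ is one of the four algebras listed above. The elements of $\h$ vanishing on $U'$ form an ideal which contains $S(U,\xi)$. This ideal therefore contains $\mathfrak{sl}(U)$ or $\mathfrak{sp}(U)$.

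The forms $\alpha$ and $\beta$ are invariant under this simple algebra and have no kernel. Its invariants in $\Lambda^jU$, for $1\le j\leq3$, leave two possibilities. In the first, the algebra is $\mathfrak{sl}_3$ and $\tau$ splits along $U\oplus U'$, so that $n=3$. In the second, the algebra is $\mathfrak{sp}(U)$, with symplectic form $\Omega$, and
$$\alpha=\zeta\wedge\Omega+\alpha',\qquad\beta=v\wedge\Omega^{-1}+\beta',$$
where $\zeta,v,\alpha',\beta'$ are tensors on $U'$. On $U$ the operator $r$ is a multiple of $\la v,\zeta\ra$, so this number is not zero. The lines $\C\zeta=[U,U]$ and $\C v=[U^*,U^*]$ are $\h$-invariant. We conclude by applying Proposition \ref{line} to $V=\C v\oplus\ker\zeta$.
\end{pf}

\section{Twistor spaces and the classification}
The argument below follows \cite{Sch}; see also \cite{Al,St}. We give it in order to cover the real and holomorphic cases at once.

\begin{pro}\label{tw}
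Let a real or holomorphic NK-manifold have an orthogonal, $J$-invariant, $\nb$-parallel splitting $TM=L\oplus\mathcal E$, with $L$ of rank two, for which its pair has twistor type. Then it is locally a twistor space with vertical distribution $L$.
\end{pro}
\begin{pf}
We have $T(L,L)=0$ and $T(\mathcal E,\mathcal E)\subset L$. For $U\in L$ the skew endomorphism $A_U=T(U,\cdot)$ of $\mathcal E$ satisfies
$$A_{JU}=-JA_U=A_UJ,\qquad A_U^2=-\kappa\,g(U,U).$$
So $J|_{\mathcal E}$ and the $A_U$ span a $\nb$-parallel bundle $Q$. For a unit vector $U$ of $L$, complex if necessary, the operators $J_1=J$, $J_2=A_U/\sqrt\kappa$ and $J_3=J_1J_2$ obey the quaternion relations.

The distribution $L$ is integrable and totally geodesic. Let $N$ be a local leaf space. For $X$ in $\mathcal E$, the $\mathcal E$-component of the Lie bracket of $U$ and $X$ is $D_UX=\nb_UX-A_UX$. The derivative $D$ preserves $g|_{\mathcal E}$ and $Q$, so both descend to $N$. On basic vector fields the Levi-Civita connection of $N$ is given by $\nb$. Hence $Q$ is parallel on $N$.

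Projecting $J|_{\mathcal E}$ defines a map $f:M\to Z$ over $N$. As $\nb J=0$, it sends $\mathcal E$ to the horizontal distribution. On $L$ we have $df(U)=D_UJ=2JA_U$, and so
$$df(JU)=-J\,df(U),\qquad df(U)^2=-4\kappa\,g(U,U).$$
Thus $f$ is a local diffeomorphism carrying $(g,J)$ to the canonical structure.

It remains to check (\ref{qk}). For basic $X,Y$, the $L$-component of their Lie bracket is $-T(X,Y)$. Therefore
$$[R^N(X,Y),J_1]=df(T(X,Y))=2\kappa\bigl(g(J_2X,Y)J_3-g(J_3X,Y)J_2\bigr).$$
This is (\ref{qk}) for $A=J_1$. As $J_1$ ranges over an open subset of the fibre of $Z$, which spans the fibre of $Q$, the formula holds for every $A$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{C}]
The curvature preserves $L$ and $L^\perp$, so Proposition \ref{line} applies. For $U\in L$ we have $T(U,\cdot)^2=-\frac12g(U,U)F$ on $L^\perp$, hence $F$ is real and $\nb$-parallel. The distributions $L\oplus\mathrm{Im}\,F$ and $\ker F$ are then $\nb$-parallel and split the torsion. So they are $\nabla$-parallel, and Proposition \ref{tw} identifies the first factor.
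\end{pf}

\begin{rema}
Suppose in addition that $M$ is complete and indecomposable, and that $\kappa g|_L$ is positive, as it is in the Riemannian case. The leaves of $L$ are then complete oriented surfaces of constant positive curvature, hence spheres. By Reeb stability the leaf space is a manifold, and $f$ is a global isomorphism. This recovers the global statement of \cite{N1}.
\end{rema}

\begin{pf}[Proof of Theorem \ref{A}]
Consider a factor $M_i$, $i\geq1$, of Proposition \ref{split}, regarded as a real or holomorphic NK-manifold with indecomposable pair. If $n=3$ we are in case (b). If $n>3$ and the pair has twistor type, then by (\ref{rtw}) the tensor $r$ has exactly one eigenbundle of rank two. This bundle is $\nb$-parallel, and Proposition \ref{tw} gives (c).

Otherwise the curvature is unique, by Proposition \ref{unique}. It is then invariant under $\h$ and under parallel transport, so $\nb\,\Rb=0$. By Proposition \ref{rigid} and Lemma \ref{ss} the algebra $\g$ is semisimple. It has no proper non-zero graded ideal, since the pair is indecomposable. Hence its invariant form is a multiple of the Killing form, and we are in case (a).

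If $M$ is strict and has index at most $4$, the same is true of each factor. Then $M_0$ is a point by Proposition \ref{index}. A holomorphic factor has neutral signature and real dimension at least $12$, so none occurs.
\end{pf}

\begin{pf}[Proof of Theorem \ref{B}, (ii)]
Recall that $4Ric=2B-r$ and that $B$ commutes with $r$. If $r$ is nilpotent, so is $B$, by (\ref{E}) and strictness. Then $Ric$ is nilpotent and Proposition \ref{index} applies. Otherwise $r$ is invertible by Proposition \ref{split}.

Assume first that the pair is indecomposable. By Proposition \ref{rigid}, $r$ is diagonalizable and $B=b\neq0$. Let $t=\{\lambda_1,\lambda_2,\lambda_3\}$ be the triple of Lemma \ref{spec}. Put $n_i=\dim V_{\lambda_i}/m_{\lambda_i}(t)$, ordered so that $n_1\leq n_2\leq n_3$. Then $n_1+n_2+n_3=n$, and the lemma gives
$$\lambda_i=b\,s_i,\qquad s_i=\frac{1/n_i}{1/n_1+1/n_2+1/n_3}.$$
The eigenvalues of $Ric$ are $b(2-s_i)/4$. In the Riemannian case they are positive, because $r$ is. The required inequality is $(2n+4)(2-s_1)\geq(n+7)(2-s_3)$. Since $\sum s_i=1$, it is equivalent to
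\begin{equation}\label{pinch}
(2n-6)\Bigl(\frac1{n_2}+\frac1{n_3}\Bigr)+\frac{n+7}{n_3}\ \geq\ \frac{10}{n_1}.
\end{equation}

If $r$ is scalar, the ratio of the eigenvalues is $1$, and equality holds exactly for $n=3$. If some eigenspace is a line, the pair has twistor type by Proposition \ref{line}, and $M$ is locally a twistor space. Then $n_1=1$ and $n_2=n_3=(n-1)/2$, so (\ref{pinch}) is an equality. Conversely, if $M$ is locally a twistor space, its pair has twistor type by Proposition \ref{line}, and equality holds.

In the remaining case an eigenvalue occurring once in $t$ has multiplicity at least $2$. One occurring twice has multiplicity at least $3$, since the second exterior power of its eigenspace maps onto the dual of the other eigenspace. Thus $n_1\geq\frac32$ and $n\geq5$. The left side of (\ref{pinch}) is then at least
$$\frac{8(n-3)}{n-1}+\frac{n+7}{n-2}>9-\frac7{n-1}>\frac{20}3\geq\frac{10}{n_1}.$$

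Finally, if the pair is decomposable, it is the sum of two conjugate indecomposable pairs of dimension $n/2$. Their eigenvalues are conjugate. The preceding estimate then holds with $n/2$ in place of $n$, which is strictly stronger.
\end{pf}

\begin{pf}[Proof of Corollary \ref{D}]
In dimension $10$ the index is at most $4$. So $r$ is not nilpotent in either case, by Proposition \ref{index} or because $\tr r\neq0$. Every $3$-form on $\C^4$ has a kernel. Hence Theorem \ref{A} gives either $M_0^4\times M_1^6$, where $M_0$ is K\"ahler for dimensional reasons, or a single strict factor with $n=5$.

In the second case $\alpha$ is dual to a bivector of rank four. It is therefore divisible by a covector $\zeta$, unique up to scale. Likewise $\beta$ is divisible by a vector $v$, unique up to scale. The pair is compact, so $v$ is the Hermitian dual of $\zeta$ for a definite form, up to scale, and $\la v,\zeta\ra\neq0$. The splitting $V=\C v\oplus\ker\zeta$ is $\h$-invariant. By Proposition \ref{line} the pair has twistor type, and we conclude as in the proof of Theorem \ref{A}.
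\end{pf}

\end{document}
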